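\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\Ad}{\mathrm{Ad}}

\begin{document}
\title{Left invariant Clifford-Wolf homogeneous Randers metrics on compact simple Lie groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An isometry of a Finsler space with constant displacement is called a Clifford-Wolf translation. The space is Clifford-Wolf homogeneous if such isometries carry any point to any other. Deng and Xu showed that, among left invariant Randers metrics on a compact connected simple Lie group, this property characterizes those whose indicatrix is a round sphere of a bi-invariant metric. We give a short proof which treats all simple Lie algebras at once and uses no classification. The main point is that, when an ellipsoid of given shape contains a nonzero adjoint orbit, its center is a smooth function of any point of the orbit. This forces a regular orbit to occur, and an ellipsoid containing a regular orbit is round.
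\end{abstract}

\section{Introduction}

Let $(M,F)$ be a connected Finsler space with distance function $d$. An isometry $\rho$ is a Clifford-Wolf translation (CW-translation) if $d(x,\rho(x))$ does not depend on $x$. The space is CW-homogeneous if every point can be sent to every other point by a CW-translation.

In Riemannian geometry these isometries were used by Wolf to decide which quotients of a symmetric space are homogeneous \cite{WO62}. Berestovskii and Nikonorov related them to Killing vector fields of constant length and classified the simply connected CW-homogeneous Riemannian manifolds \cite{BN09}. Deng and Xu carried the subject over to Finsler spaces in \cite{DX14a}, and proved the following theorem in \cite{DX14b}. Condition (2), a local form of (1) recalled in Section 2, appears there as an intermediate step.

\begin{theorem}[Deng and Xu]\label{main}
For a left invariant Randers metric $F$ on a compact connected simple Lie group $G$, the following are equivalent.
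\begin{description}
\item{\rm (1)} $(G,F)$ is CW-homogeneous.
\item{\rm (2)} $(G,F)$ is restrictively CW-homogeneous.
\item{\rm (3)} The indicatrix $\mathcal I=\{y\in\mathfrak g\mid F(y)=1\}$ is a round sphere of some bi-invariant Riemannian metric.
\end{description}
\end{theorem}

Here $\mathfrak g=T_eG$, and the sphere need not be centered at the origin.

The hard implication is (2)$\Rightarrow$(3). The proof in \cite{DX14b} needs an exceptional subset of $\mathfrak g$ to have codimension greater than the rank. This is checked by a study of Weyl group orbits, with separate computations for $A_n$, for $D_n$ with $n$ odd, and for $E_6$. The Riemannian case is quoted from elsewhere. A second approach is provided by the classification of simply connected CW-homogeneous Randers spaces in \cite{XD13}. Its reduction to the Riemannian case is short, but the remaining work is done by the classification theorem of \cite{BN09}.

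The purpose of this paper is to give a direct proof. Condition (2) says that $\mathcal I$ is a union of translated adjoint orbits. One integration shows that the translation is a smooth function of the orbit, so the singular orbits cannot fill $\mathcal I$, simply because the singular elements have measure zero. One differentiation then shows that an ellipsoid containing a regular orbit is round. No codimension estimate is needed, and Riemannian metrics require no special treatment. Apart from textbook facts we use only the theorem of Ochiai and Takahashi on isometry groups \cite{OT76}, which is also the starting point of \cite{DX14b}.

Several ingredients have antecedents. The translated orbits, and the plan of finding a generic one by a dimension count, come from \cite{DX14b}. A finiteness statement for the translation, in the setting of $(\alpha,\beta)$-metrics, is in \cite[Section 4]{XD15}; Lemma \ref{center} below gives an explicit formula in the Randers case. Lemma \ref{regular} can also be deduced from Nikonorov's result \cite[Corollary 2]{NI15}, applied to $G\times S^1$. That result is obtained from a list of the possible centralizers of Killing fields of constant length, whereas the proof here takes a few lines. For (3)$\Rightarrow$(1) we combine the usual change of curves in Zermelo navigation with a Killing wind \cite{RO07,FM18} and an intermediate value argument like the one in \cite[Section 4]{XD13}.

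Section 2 fixes the notation and lists the facts we quote. Section 3 produces the Killing vector fields of constant length. In Section 4 we state a result on quadratic forms (Theorem \ref{quadric}) and deduce Theorem \ref{main}. Section 5 contains the proof of Theorem \ref{quadric}.

\section{Preliminary}

From now on $G$ is a compact connected Lie group whose Lie algebra $\mathfrak g$ is simple. We fix an $\Ad(G)$-invariant inner product $\langle\,,\rangle$ on $\mathfrak g$, with norm $|\cdot|$, and write $\mathcal O_X=\Ad(G)X$.

\begin{definition}
A Randers metric is a function $F=\alpha+\beta$ on the tangent bundle, where $\alpha$ is the norm of a Riemannian metric and $\beta$ is a $1$-form whose $\alpha$-norm is everywhere less than $1$. The distance $d(x,y)$ is the infimum of the $F$-lengths of curves from $x$ to $y$. An isometry is a diffeomorphism preserving $F$.
\end{definition}

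Since $2\alpha(y)=F(y)+F(-y)$, every isometry of $F$ is an isometry of $\alpha$. Let $F$ be a left invariant Randers metric on $G$. On $\mathfrak g$ the equation $F=1$ is equivalent to $\alpha^2-\beta^2+2\beta=1$, and $\alpha^2-\beta^2$ is positive definite. Completing the square gives
\begin{equation}\label{nav}
\mathcal I=\{y\in\mathfrak g\mid q(y-W)=1\},\qquad q(W)<1,
\end{equation}
for a unique positive definite quadratic form $q$ and a unique $W\in\mathfrak g$. These are the navigation data of \cite{BRS04}. Condition (3) says exactly that $q$ is $\Ad(G)$-invariant.

We shall use the first order estimate
\begin{equation}\label{first}
d(e,\exp w)=F(w)+o(|w|)\qquad (w\to0).
\end{equation}
Indeed, in exponential coordinates on a sufficiently small ball, the metric lies between $1-\varepsilon$ and $1+\varepsilon$ times the constant norm $F|_{\mathfrak g}$. Segments are shortest curves for a constant norm, and curves from $e$ which leave the ball have length bounded away from zero.

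\begin{definition}
A Finsler space is restrictively CW-homogeneous if each point has a neighborhood in which every point can be sent to every other by a CW-translation of the whole space.
\end{definition}

By the Myers-Steenrod theorem, the isometries of a compact Riemannian manifold form a Lie group in the topology of uniform convergence. For left invariant metrics we have the following description.

\begin{theorem}[\cite{OT76}]\label{OT}
For a left invariant Riemannian metric on a compact connected simple Lie group $G$, every element of the identity component of the isometry group has the form $x\mapsto axb$ with $a,b\in G$.
\end{theorem}

Finally we recall some standard Lie theory \cite{BD85}. The adjoint representation of $G$ is irreducible and has no nonzero fixed vector. Each element of $\mathfrak g$ lies in a Cartan subalgebra, and each Cartan subalgebra $\mathfrak t$ meets each adjoint orbit. The roots, regarded as vectors in $\mathfrak t$, span $\mathfrak t$, and the reflection $s_\gamma$ in a root $\gamma$ is induced by an element of $\Ad(G)$. An element $x\in\mathfrak t$ is regular if its centralizer is $\mathfrak t$, or equivalently if $\langle x,\gamma\rangle\ne0$ for all roots $\gamma$. The singular (that is, non-regular) elements of $\mathfrak g$ are the zeros of a nonzero polynomial, so they form a set of measure zero.

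\section{Killing vector fields of constant length}

Let $K=\{b\in G\mid F\circ\Ad(b)=F\}$. This closed subgroup consists of those $b$ for which right translation by $b$ is an isometry of $F$. Denote its Lie algebra by $\mathfrak k$. For $X\in\mathfrak g$ and $Y\in\mathfrak k$, the flow $x\mapsto\exp(tX)\,x\exp(tY)$ is generated by a Killing vector field whose length at $g^{-1}$ is $F(\Ad(g)X+Y)$. The next lemma is therefore a form of the known passage from CW-translations to Killing vector fields of constant length \cite{BN09,DX14a}. We prove it directly.

\begin{lemma}\label{killing}
If $(G,F)$ is restrictively CW-homogeneous, then every $v\in\mathcal I$ can be written as $v=X+Y$ with $Y\in\mathfrak k$ and $\mathcal O_X+Y\subset\mathcal I$.
\end{lemma}

\begin{proof}
For large $j$ choose a CW-translation $\rho_j$ with $\rho_j(e)=\exp(v/j)$. The displacements tend to $0$, so $\rho_j\to\mathrm{id}$ in the isometry group of $\alpha$. By Theorem \ref{OT}, $\rho_j(x)=a_jxb_j$ for large $j$. Along a subsequence $(a_j,b_j)$ converges, and the limit must be $(z,z^{-1})$ with $z$ central. Replacing $(a_j,b_j)$ by $(a_jz^{-1},zb_j)$, we may assume that $z=e$. As $b_j\in K$, we can write
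\[
a_j=\exp X_j,\qquad b_j=\exp Y_j,\qquad Y_j\in\mathfrak k,\qquad 0<s_j:=|X_j|+|Y_j|\to0 .
\]
Along a further subsequence, $(X_j,Y_j)/s_j\to(X,Y)\ne(0,0)$, with $Y\in\mathfrak k$. For each $g\in G$, left invariance and (\ref{first}) give
\[
d(g^{-1},\rho_j(g^{-1}))=d\bigl(e,\exp(\Ad(g)X_j)\exp Y_j\bigr)=s_jF(\Ad(g)X+Y)+o(s_j).
\]
The left side does not depend on $g$, so $F$ is constant on $\mathcal O_X+Y$. The constant is not zero, since $\mathcal O_X=\{-Y\}$ would force $X=Y=0$. Thus $X+Y\neq0$. From $\exp(v/j)=a_jb_j$ we get $v/j=s_j(X+Y)+o(s_j)$, so $X+Y$ is a positive multiple of $v$. Rescale $(X,Y)$ so that $X+Y=v$. The constant is then $F(v)=1$.
\end{proof}

\section{Left invariant CW-homogeneous Randers metrics}

Let $q$ be a positive definite quadratic form on $\mathfrak g$. Call a pair $(X,Z)\in\mathfrak g\times\mathfrak g$ \emph{admissible} if $X\ne0$ and $q$ is constant on $\mathcal O_X+Z$. Positive multiples of admissible pairs are admissible. The following theorem is proved in Section 5.

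\begin{theorem}\label{quadric}
If the set $\Sigma=\{X+Z\mid (X,Z)\mbox{ is admissible}\}$ has nonempty interior in $\mathfrak g$, then $q$ is $\Ad(G)$-invariant.
\end{theorem}

\noindent\textbf{Proof of Theorem \ref{main}.}\quad Clearly (1) implies (2).

\medskip
(2)$\Rightarrow$(3). Let $q$ and $W$ be as in (\ref{nav}). If $\mathfrak k=\mathfrak g$, then $\mathcal I$ is $\Ad(G)$-invariant, and hence so is $q$. Otherwise $\mathcal I\setminus\mathfrak k$ is a nonempty open subset of $\mathcal I$. Write a point $v$ of this subset as $X+Y$, as in Lemma \ref{killing}. Then $X\ne0$ because $v\notin\mathfrak k$, and $q=1$ on $\mathcal O_X+Y-W$. So $(X,Y-W)$ is admissible and $v-W\in\Sigma$. Thus the cone $\Sigma$ contains a nonempty open subset of the ellipsoid $\{q=1\}$, and therefore has nonempty interior. By Theorem \ref{quadric}, $q$ is $\Ad(G)$-invariant.

\medskip
(3)$\Rightarrow$(1). We may take $|\cdot|^2=q$, so that $\mathcal I=\{y\mid |y-W|=1\}$ and $|W|<1$. Let $d_0$ be the distance function of this bi-invariant metric. We first show that
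\begin{equation}\label{dist}
d_0(x,y\exp(-tW))=t\quad\Longrightarrow\quad d(x,y)=t .
\end{equation}
To a curve $c$ in $G$ associate the curve $\tilde c(\tau)=c(\tau)\exp(-\tau W)$. Their velocities, left translated to $\mathfrak g$, satisfy
\[
\tilde c^{-1}\tilde c\,'=\Ad(\exp\tau W)(c^{-1}c'-W).
\]
Hence $c$ has unit speed for $F$ exactly when $\tilde c$ has unit speed for the bi-invariant metric. Assume the left side of (\ref{dist}). Taking for $\tilde c$ a minimizing geodesic from $x$ to $y\exp(-tW)$ gives $d(x,y)\le t$. On the other hand, if $c:[0,s]\to G$ joins $x$ to $y$ with unit $F$-speed, then
\[
t\le d_0(x,y\exp(-sW))+|t-s|\,|W|\le s+|t-s|\,|W|.
\]
As $|W|<1$, this forces $s\ge t$, and (\ref{dist}) is proved.

Now let $x_1,x_2\in G$. The function $t\mapsto d_0(x_1,x_2\exp(-tW))$ is continuous, nonnegative and bounded, so it has a fixed point $t\ge0$. Put
\[
a=x_2\exp(-tW)x_1^{-1},\qquad \rho(x)=ax\exp(tW).
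\]
Then $\rho(x_1)=x_2$, and $\rho$ is an isometry of $F$ because $\Ad(\exp tW)$ preserves $\mathcal I$. By the right invariance of $d_0$, every $x\in G$ satisfies
\[
d_0(x,\rho(x)\exp(-tW))=d_0(x,ax)=d_0(x_1,ax_1)=t .
\]
By (\ref{dist}), $d(x,\rho(x))=t$ for all $x$, so $\rho$ is a CW-translation.\ \rule{0.5em}{0.5em}

\section{Proof of Theorem \ref{quadric}}

Write $q(x)=\langle Ax,x\rangle$ with $A$ symmetric and positive definite. The first lemma comes from integrating over the orbit, and the second from differentiating along it.

\begin{lemma}\label{center}
There is a smooth map $\Phi:\mathfrak g\setminus\{0\}\to\mathfrak g$ such that $Z=\Phi(X)$ for every admissible pair $(X,Z)$.
\end{lemma}

\begin{proof}
Put $x_g=\Ad(g)X$ and $n=\dim\mathfrak g$, and let $dg$ be the Haar probability measure. Then
\[
\int_Gx_g\,dg=0,\qquad \int_G\langle x_g,\xi\rangle\,x_g\,dg=\frac{|X|^2}{n}\,\xi\quad(\xi\in\mathfrak g).
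\]
Indeed, the first integral is an $\Ad(G)$-fixed vector. The second defines a symmetric operator of trace $|X|^2$ which commutes with $\Ad(G)$, and so is scalar by irreducibility.

If $(X,Z)$ is admissible, then $q(x_g)+2\langle x_g,AZ\rangle$ is independent of $g$. Multiplying by $x_g$ and integrating, we obtain
\[
Z=-\frac{n}{2|X|^2}\,A^{-1}\int_Gq(x_g)\,x_g\,dg .
\]
The last integral is a cubic polynomial in $X$, so the right side is the required map.
\end{proof}

\begin{lemma}\label{regular}
If there is an admissible pair $(X,Z)$ with $X$ regular, then $q$ is $\Ad(G)$-invariant.
\end{lemma}

\begin{proof}
For all $x,\xi,Z\in\mathfrak g$ we have
\begin{equation}\label{der}
\frac{d}{dt}\Big|_{t=0}q(\Ad(\exp t\xi)x+Z)=2\langle[\xi,x],A(x+Z)\rangle=2\langle\xi,[x,A(x+Z)]\rangle .
\end{equation}
So for the given pair, $A(x+Z)$ commutes with $x$ whenever $x\in\mathcal O_X$.

Let $\mathfrak t$ be any Cartan subalgebra, and choose $x\in\mathcal O_X\cap\mathfrak t$. For each root $\gamma$, both $x$ and $s_\gamma x$ belong to $\mathcal O_X$ and have centralizer $\mathfrak t$. Hence $A(x+Z)$ and $A(s_\gamma x+Z)$ lie in $\mathfrak t$, and so does their difference $A(x-s_\gamma x)$. Since $x$ is regular, $x-s_\gamma x$ is a nonzero multiple of $\gamma$. The roots span $\mathfrak t$, so $A\mathfrak t\subset\mathfrak t$.

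Every $y\in\mathfrak g$ lies in some Cartan subalgebra, and therefore $[y,Ay]=0$. By (\ref{der}) with $Z=0$ and the connectedness of $G$, the form $q$ is constant on every adjoint orbit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quadric}]
Suppose that $q$ is not $\Ad(G)$-invariant. By Lemma \ref{regular}, $X$ is singular in every admissible pair $(X,Z)$. By Lemma \ref{center}, $\Sigma$ is then contained in the image of the nonzero singular elements under the smooth map $X\mapsto X+\Phi(X)$. A smooth map between manifolds of the same dimension takes sets of measure zero to sets of measure zero. Hence $\Sigma$ has empty interior.
\end{proof}

We remark that regularity cannot be dropped from Lemma \ref{regular}; compare the examples in \cite[Section 5]{DX14a}. On $\mathfrak{su}(3)$ let $q(\sqrt{-1}H)=\mathrm{tr}(BH^2)$, where $B$ is positive definite Hermitian and not scalar. Along the orbit of $X=\sqrt{-1}\,\mathrm{diag}(2,-1,-1)$ we have $H^2=H+2I$, so $q$ agrees there with a nonconstant affine function. Its linear part is cancelled by $2\langle x,AZ\rangle$ for a suitable $Z$. Thus $(X,Z)$ is admissible although $q$ is not invariant.

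\end{document}
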